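\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Square function estimates in the sharp range]{Square function estimates for the evolutionary $p$-Laplace equation in the sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p\ge2$, and let $u\ge0$ be a weak solution to the evolutionary $p$-Laplace equation outside a parabolic Ahlfors-David regular set, bounded by a multiple of the distance to that set. We prove that $u|\nabla u|^q|\nabla^2u|^2$ and $u|\nabla u|^{q-2p+4}|\partial_tu|^2$ are Carleson densities for every $q>p-3$, and that this range is sharp. We assume neither non-degeneracy of the gradient nor a bound on the Hessian. In a smaller range of $q$ the estimate holds outside an arbitrary closed set.
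\end{abstract}
\maketitle

\section{Introduction}

Let $2\le p<\infty$ and $n\ge1$. We study non-negative solutions of
\begin{equation}\label{eq}
\partial_tu-\dv(|\nabla u|^{p-2}\nabla u)=0
\end{equation}
in $\Omega=\R^{n+1}\setminus\Sigma$, where $\Sigma$ is closed. Points are written $z=(X,t)$, and $\nabla$ and $\dv$ act in $X$. Distances are measured by $\|z\|=\max\{|X|,|t|^{1/2}\}$. The open balls of this metric are the parabolic cylinders $C(z,r)$, and we put $\delta(z)=\dist(z,\Sigma)$.

Carleson estimates for second derivatives, weighted by the solution, are a basic tool for recovering the geometry of $\Sigma$ from a solution that vanishes on it. See \cite{LV,HLMN} for elliptic equations and \cite{LN,BHMN} for the heat equation. For $p>2$ such an estimate was given by Nystr\"om \cite[Theorem 1.2]{N}. It is \eqref{main} below for parabolic Ahlfors-David regular $\Sigma$ and $q\ge p$, under the hypotheses
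\begin{equation}\label{old}
|\nabla u|>0,\qquad \delta|\nabla^2u|+|\nabla u|+u/\delta\le\gamma .
\end{equation}
(The power $r^{n-1}$ in that statement should read $r^{n+1}$, as in its proof.) These hypotheses exclude critical points and free boundaries, which is where \eqref{eq} degenerates. We keep only the bound on $u/\delta$, and we determine the exact range of $q$. Throughout, expressions involving $\nabla^2u$ or $\partial_tu$ are evaluated on the open set $\{\nabla u\ne0\}$, where $u$ is smooth, and are zero elsewhere.

\begin{theorem}\label{T1}
Let $2\le p<\infty$ and $q>p-3$. Let $\Sigma$ be parabolic Ahlfors-David regular with constant $M$, and let $z_0\in\Sigma$, $r_0>0$, $\gamma\ge1$. Let $u$ be a weak solution to \eqref{eq} in $\Omega\cap C(z_0,2r_0)$ with $0\le u\le\gamma\delta$. Then
\begin{equation}\label{main}
\int_{\Omega\cap C(z,r)}\bigl(|\nabla u|^q|\nabla^2u|^2+|\nabla u|^{q-2p+4}|\partial_tu|^2\bigr)u\,dX\,dt\le c\,r^{n+1}
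\end{equation}
whenever $z\in\Sigma$ and $C(z,r)\subset C(z_0,r_0)$, where $c=c(n,p,q,M,\gamma)$. If $q\le p-3$, then the integrals of both terms can be infinite.
\end{theorem}

The first term is comparable to $u|\nabla(|\nabla u|^{q/2}\nabla u)|^2$. So the theorem carries to the boundary, in its whole range, the sharp interior estimate of Feng, Parviainen and Sarsa \cite{FPS}. It includes the energy exponent $q=p-2$, and for $p<3$ it includes $q=0$. In part of the range no geometry is needed.

\begin{theorem}\label{T2}
Let $2\le p<\infty$ and
\[
q>q_0(p):=p-3+\frac{p-1}{1+2\sqrt{1-1/p}}.
\]
Then \eqref{main} holds for every closed set $\Sigma$, with $c=c(n,p,q,\gamma)$.
\end{theorem}

We do not know whether regularity of $\Sigma$ is needed for $p-3<q\le q_0(p)$, and we do not treat $p<2$.

Theorem \ref{T2} follows from integration by parts in the manner of \cite{LN,N}. We do not use the computation in \cite{N}, since in the estimate of the term $\tilde J_1$ there we could not account for an integral containing $\Delta u\,\Delta_\infty u$. Note that $q_0(p)>p$ for $p\ge10$, so our own integration by parts does not reach $q=p$ for all $p$.

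Theorem \ref{T1} needs a geometric argument. The obstruction is the term $\int|\nabla u|^{q-p+4}\partial_tu$, which has no sign, on the set where the gradient is very small. We sort scales and locations by the density $F$ of the Riesz measure of $u$. Where the square function of Theorem \ref{T2} is small, $u$ is nearly affine, with slope about $F^{1/(p-1)}$, on one side of a sheet. Much smaller gradients may still occur on the other side. We control them by comparing $u$ with multiples of regularized distances to the sheet, one for each intrinsic geometry.

Several ingredients have precedents. The passage from a small square function to flatness goes back to \cite{LV,HLMN}. The stopping times follow the corona and extrapolation methods of \cite{DS,HL}. For linear elliptic equations, solutions are compared with regularized distances in \cite{DFM,FLM}.

\subsection{Organization of the paper}
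Section \ref{S2} collects preliminaries, and Section \ref{S3} proves Theorem \ref{T2}. In Section \ref{S4} we deduce Theorem \ref{T1} from Proposition \ref{key} and show sharpness. Sections \ref{S5} and \ref{S6} prepare the proof of that proposition, which is given in Section \ref{S7}.

\section{Preliminaries}\label{S2}

\subsection{Notation}
We write $X=(x,x_n)$, and $B_r\subset\R^n$, $C_r\subset\R^{n+1}$ for balls and cylinders centered at the origin. Put $\mathbf A(\xi)=|\xi|^{p-2}\xi$ and
\[
g=|\nabla u|,\qquad V=\mathbf A(\nabla u),\qquad w_m=u\,g^{p+m-4}|\nabla^2u|^2,\qquad m_0=\frac{p+1}2 .
\]
These functions, and $u$, are set to zero on $\Sigma$. Since $|u_t|\lesssim|\nabla V|\lesssim g^{p-2}|\nabla^2u|$, the integrand in \eqref{main} is comparable to $w_m$ with $m=q-p+4$. The condition $q>p-3$ becomes $m>1$. All cylinders below lie well inside $C(z_0,2r_0)$.

\subsection{Weak solutions}
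Weak solutions are continuous, belong locally to $L^p_tW^{1,p}_X$, and satisfy \eqref{eq} in distributions. We use three known results.

(R1) \cite[Chapters III, VIII, IX]{DB}. If $u$ is a solution in $C_1$ with $|u|\le k$, then $u$ and $\nabla u$ are bounded in $C^{\alpha_0}(C_{1/2})$, with $\alpha_0>0$ and the bound depending only on $n,p,k$. By Schauder theory, $u$ is smooth where $g>0$.

(R2) \cite{FPS}. For $m>1$, the field $g^{(p+m-4)/2}\nabla u$ has spatial derivatives in $L^2_{\rm loc}$. If $u$ is a solution near $\overline{C_{2r}}$, then
\[
\int_{C_r}g^{p+m-4}|\nabla^2u|^2\lesssim r^{-2}\int_{C_{2r}}(g^{p+m-2}+g^m).
\]
In particular $\nabla V$ and $u_t=\dv V$ belong to $L^2_{\rm loc}$.

(R3) \cite{DB,DGV}. There are $k_1,k_2$, depending on $n,p$, with the following property. Let $u\ge0$, $u(X,t)>0$ and $T=k_1u(X,t)^{2-p}r^p$. If $u$ is a solution in $B(X,4r)\times(t-4^pT,t+4^pT)$, then $u(X,t)\le k_2\inf_{B(X,r)}u(\cdot,t+T)$.

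Now let $0\le u\le\gamma\delta$. The scaling $u\mapsto u(rX,r^2t)/r$ preserves \eqref{eq}, so (R1) gives
\begin{equation}\label{basic}
g\lesssim1,\qquad u\gtrsim g^{1+1/\alpha_0}\delta .
\end{equation}
For the second bound, move a distance $cg^{1/\alpha_0}\delta$ in the direction $-\nabla u$ and use $u\ge0$.

\subsection{The Riesz measure}
Define $\mu(\varphi)=\int(u\varphi_t-V\cdot\nabla\varphi)$ for test functions $\varphi$ whose support may meet $\Sigma$. Let $\zeta:[0,\infty)\to[0,1]$ be Lipschitz and non-decreasing with $\zeta(0)=0$, and let $Z(s)=\int_0^s(1-\zeta)$. Test \eqref{eq} with $\zeta(u)\varphi$, first for $\zeta$ vanishing near $0$ and then by approximation. This gives
\begin{equation}\label{riesz}
\int\zeta'(u)g^p\varphi=\mu(\varphi)+\int(1-\zeta(u))V\cdot\nabla\varphi-\int Z(u)\varphi_t .
\end{equation}
Letting $\zeta\uparrow1_{(0,\infty)}$ shows that $\mu$ is a non-negative measure. It is supported on $\Sigma$, and $\mu(C(z,r))\lesssim r^{n+1}$ for $z\in\Sigma$ by its definition. With $\zeta=\min\{u/s,1\}$ and Young's inequality we obtain, for $0\le\varphi\le1$ and $s>0$,
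\begin{equation}\label{flux}
\frac1s\int_{\{u<s\}}g^p\varphi^p\lesssim\int\varphi^p\,d\mu+s^{p-1}\int|\nabla\varphi|^p+s\int|\varphi_t|.
\end{equation}

\subsection{Parabolic Ahlfors-David regular sets}
Let $\sigma$ be the parabolic Hausdorff measure of dimension $n+1$ restricted to $\Sigma$. Regularity with constant $M$ means that $M^{-1}r^{n+1}\le\sigma(C(z,r))\le Mr^{n+1}$ for $z\in\Sigma$ and $r>0$. Such a set has nested partitions into dyadic cubes $Q$ of side $\ell(Q)\in2^{\mathbb Z}$, see \cite{Ch,BHMN}. They have diameter $\lesssim\ell(Q)$ and measure $\approx\ell(Q)^{n+1}$. They also have thin boundaries:
\[
\sigma\{z\in Q:\dist(z,\Sigma\setminus Q)\le s\ell(Q)\}\lesssim s^{c}\sigma(Q),\qquad 0<s<1 .
\]

A \emph{tree} with top $R$ is a finite family $\cS$ of descendants of $R$ which contains $R$ and the parent of each of its other members. Its \emph{stopping cubes} are the maximal descendants of $R$ outside $\cS$. They partition $R$. Let $\partial\cS$ consist of those $Q\in\cS$ for which some $Q'\notin\cS$ has $\ell(Q')/\ell(Q)\in[1/8,8]$ and $\dist(Q,Q')\le8\ell(Q)$. Then
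\begin{equation}\label{bdry}
\sum_{Q\in\partial\cS}\sigma(Q)\lesssim\sigma(R).
\end{equation}
Indeed, if $Q'$ lies in a stopping cube $P$, then $\ell(Q')\approx\ell(P)$ or $\dist(Q',\Sigma\setminus P)\lesssim\ell(Q')$. Otherwise the same alternative holds for $Q$ and $R$. Now sum, using thin boundaries.

\section{Integration by parts: proof of Theorem \ref{T2}}\label{S3}

A \emph{cutoff} is a continuous function $0\le\chi\le1$, compactly supported in $\Omega$, with $\nabla\chi\in L^\infty$ and $\chi_t\in L^2$. Put
\[
\mathcal R(\chi)=ug^{p-2}|\nabla\chi|^2+g^{p-1}|\nabla\chi|+u\chi|\chi_t|.
\]
Fix a smooth $\zeta_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\phi(s)=s^m(\zeta_0(s)-\zeta_0(2s))$.

\begin{lemma}\label{ibp}
Let $\chi$ be a cutoff. If $m>q_0(p)-p+4$, in particular if $m=m_0$, then
\begin{equation}\label{i1}
\int\chi^2w_m\lesssim\int g^m\mathcal R(\chi).
\end{equation}
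For all $m>1$ and $\lambda>0$, with $\kappa$ running over $\lambda,\lambda/2,\lambda/4,\dots$,
\begin{equation}\label{i2}
\int\chi^2w_m\lesssim\int_{\{g\ge\lambda\}}\chi^2w_m+\sum_\kappa\kappa^m\Bigl|\int\phi(g/\kappa)u_t\chi^2\Bigr|+\int_{\{g\le2\lambda\}}g^m\mathcal R(\chi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu=\nabla u/g$, $\tilde A=g^{p-2}(I+(p-2)\nu\otimes\nu)$ and $\varphi=\chi^2$. Let $G=G(g)$ be smooth with $|G^{(k)}(s)|\lesssim s^{m-k}$ for $k\le2$. Differentiating \eqref{eq} gives $\partial_tG-\dv(\tilde A\nabla G)=-\mathcal Q$, where $\mathcal Q=G_{\xi_k\xi_l}\tilde A_{ij}u_{x_ix_k}u_{x_jx_l}$. Multiply by $u\varphi$, and use $\tilde A\nabla u=(p-1)V$ and $\dv V=u_t$. We get
\begin{equation}\label{idA}
\int u\varphi\mathcal Q=p\int Gu_t\varphi+\int\bigl(uG\varphi_t+(p-1)GV\cdot\nabla\varphi-u\tilde A\nabla G\cdot\nabla\varphi\bigr).
\end{equation}
Since $G'\nu\cdot\nabla u_t=\partial_tG$, we also have
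\begin{equation}\label{idB}
\int u\varphi u_t\dv(G'\nu)=-\int(gG'-G)u_t\varphi+\int\bigl(uG\varphi_t-uu_tG'\nu\cdot\nabla\varphi\bigr).
\end{equation}
Both computations are classical when $G$ vanishes near $0$. The general case follows from (R2) and dominated convergence. In each identity the last integral is at most $\epsilon\int\chi^2w_m+C_\epsilon\int_{\{g\in\supp G\}}g^m\mathcal R(\chi)$ in absolute value.

In a frame with last vector $\nu$, let $S$ be the tangential block of $\nabla^2u$, $b$ the mixed part, $a$ the normal entry, and $T=\operatorname{tr}S$. Put $\alpha=p-1$ and $\beta=m-1$. For $G=g^m$,
\begin{align*}
\mathcal Q&=mg^{p+m-4}\bigl(|S|^2+(\alpha+\beta)|b|^2+\alpha\beta a^2\bigr),\\
u_t\dv(G'\nu)&=mg^{p+m-4}(\alpha a+T)(\beta a+T).
\end{align*}
The first formula and \eqref{idA}, applied to $G=g^m\zeta_0(g/\lambda)=\sum_\kappa\kappa^m\phi(g/\kappa)$, give \eqref{i2}.

Next take $G=g^m$ and add $\beta$ times \eqref{idA} to $p$ times \eqref{idB}. The terms $\int g^mu_t\varphi$ cancel. The quadratic form on the left is
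\[
\beta|S|^2+\beta(\alpha+\beta)|b|^2+\alpha\beta(\beta+p)a^2+p(\alpha+\beta)aT+pT^2 .
\]
It is positive definite if $p(\alpha-\beta)^2<4\alpha\beta^2$, that is, if $\beta>\alpha/(1+2\sqrt{\alpha/p})$. This is the stated range. It contains $\beta=\alpha/2$, which is $m=m_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\varphi$ be a standard bump function equal to $1$ on $C(z,r)$ and supported in $C(z,5r/4)$. Let $\chi=\varphi(1-\zeta_0(u/s))$. By \eqref{basic} and Young's inequality,
\[
g^m\mathcal R(\chi)\le\epsilon\chi^2w_m+C_\epsilon\bigl(r^{-1}+s^{-1}g^p1_{\{u<2s\}}\bigr)1_{C(z,5r/4)}.
\]
So \eqref{i1} and \eqref{flux} give $\int\chi^2w_m\lesssim r^{n+1}$. Let $s\to0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

Since $g\lesssim1$, we assume from now on that $1<m<m_0$. Fix $F\in\{1,\frac12,\frac14,\dots\}$ and put
\[
\Lambda=F^{1/(p-1)},\qquad\lambda=\Lambda^2,\qquad\eta=\eps_*\lambda^{m_0}.
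\]
A large constant $A=A(n,M)$ is chosen in Subsection \ref{stop}. Small constants $c_0,\eps_*$ are chosen in Section \ref{S7}. None of them depends on $F$, and implicit constants in this section may depend on them.

\subsection{Whitney regions and integration}
Let $\rho=\max\{\delta,u/(c_0F)\}$. For a cube $Q$ of side $\ell$ let
\[
U_Q=\{\ell/2<\rho\le\ell,\ \dist(\cdot,Q)\le\ell\},\qquad U_Q^*=\{\ell/4\le\rho\le2\ell,\ \dist(\cdot,Q)\le2\ell\}.
\]
The sets $U_Q$ cover $\Omega$. The sets $U_Q^*$ are compact in $\Omega$ and have bounded overlap. A product of smooth functions of $\rho/\ell$ and $\dist(\cdot,Q)/\ell$ gives a cutoff $1_{U_Q}\le\chi_Q\le1_{U_Q^*}$ with
\begin{equation}\label{dchi}
|\nabla\chi_Q|\lesssim\frac{F+g}{F\ell},\qquad|\partial_t\chi_Q|\lesssim\frac1{\ell^2}+\frac{|u_t|}{F\ell}.
\end{equation}
Set $a_Q=\int\chi_Q^2w_{m_0}$ and $b_Q=\int\chi_Q^2w_m$. On $U_Q^*$ we have $u\lesssim F\ell$, and either $u\gtrsim F\ell$ or $\delta\gtrsim\ell$. By \eqref{basic} there is therefore a constant $k_0$ such that
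\begin{equation}\label{low}
u\gtrsim\kappa^{k_0}\ell\quad\text{on }U_Q^*\cap\{g\ge\kappa/2\},\qquad 0<\kappa\le\lambda .
\end{equation}

Let $\hat Q=\{\dist(\cdot,Q)<4\ell\}$ and $f(Q)=\mu(\hat Q)/(C\ell^{n+1})$, with $C$ fixed so that $f\le1$. A child $Q'$ of $Q$ has $\hat Q'\subset\hat Q$, so $f(Q')\le2^{n+1}f(Q)$. By \eqref{flux},
\begin{equation}\label{fluxQ}
\frac1s\int_{\{\dist(\cdot,Q)\le3\ell,\ u<s\}}g^p\lesssim F\sigma(Q)\qquad\text{if }f(Q)\lesssim F\text{ and }s\lesssim F\ell .
\end{equation}

\begin{lemma}\label{loc}
Let $\cS$ be a finite union of trees, and let $\sigma_{\cS}$ be the sum of the measures of their tops. Assume $f\lesssim F$ on $\cS$, and let $\chi=\max_{Q\in\cS}\chi_Q$. Then
\begin{gather}
\int(g+\lambda)^{p-1}|\nabla\chi|+\sum_{Q\in\cS}a_Q\lesssim F\sigma_{\cS},\label{l1}\\
\int\chi^2w_m\lesssim\lambda^{m-m_0}\int\chi^2w_{m_0}+\lambda^mF\sigma_{\cS}+\sum_{\kappa}\kappa^m\Bigl|\int\phi(g/\kappa)u_t\chi^2\Bigr|,\label{l2}\\
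b_Q\lesssim\lambda^{m-m_0}a_Q+\lambda^m\log(2/F)\,F\sigma(Q),\qquad Q\in\cS.\label{l3}
\end{gather}
\end{lemma}

\begin{proof}
The derivatives of $\chi$ vanish a.e.\ outside the sets $U_Q^*$ with $Q\in\partial\cS$. Let
\[
\mathcal E=\sum_{Q\in\partial\cS}1_{U_Q^*}\frac{g^p+F^2}{F\ell(Q)}.
\]
Then $\int\mathcal E\lesssim F\sigma_{\cS}$ by \eqref{bdry} and \eqref{fluxQ}. Since $\lambda^p\le F^2$ and $F^p\le F^2$, \eqref{dchi} gives
\[
(g+\lambda)^{p-1}|\nabla\chi|\lesssim\mathcal E,\qquad g^m\mathcal R(\chi)\le\epsilon\chi^2w_m+C_\epsilon g^m\mathcal E,
\]
and the same with $m_0$ in place of $m$. Now \eqref{l1} and \eqref{l2} follow from Lemma \ref{ibp}. For \eqref{l3}, apply \eqref{l2} to the tree $\{Q\}$. By Cauchy-Schwarz, \eqref{low} and \eqref{fluxQ},
\[
\kappa^m\Bigl|\int\phi(g/\kappa)u_t\chi_Q^2\Bigr|\lesssim b_Q^{1/2}\Bigl(\kappa^m\int_{U_Q^*\cap\{g\ge\kappa/2\}}\frac{g^p}u\Bigr)^{1/2}\lesssim b_Q^{1/2}\bigl(\kappa^m\log(2/\kappa)F\sigma(Q)\bigr)^{1/2}.
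\]
Sum over $\kappa$ and absorb $b_Q^{1/2}$.
\end{proof}

The heart of the proof is the following statement.

\begin{proposition}\label{key}
Let $\cS$ be a tree with top $R$. Assume that $f\le2^{n+1}AF$ on $\cS$, that $f(Q)\ge F/A$ whenever $Q\in\cS$ has a child in $\cS$, and that $\sum_{\cS}a_Q\le\eta F\sigma(R)$. Then one can select stopping cubes of total measure $\gtrsim\sigma(R)$ so that the family $\cS'$ of their ancestors in $\cS$ satisfies
\begin{equation}\label{keyest}
\sum_{Q\in\cS'}b_Q\lesssim\lambda^m\log^2(2/F)\,F\sigma(R).
\end{equation}
\end{proposition}

\subsection{The stopping time argument}\label{stop}
Fix a cube $Q_0$ near $C(z_0,r_0)$ with $\ell(Q_0)\ll r_0$. Let $\Omega_0$ be the set of $z\in\Omega$ which have a nearest point $\hat z\in\Sigma$ in $Q_0$ and satisfy $\delta(z)\le c_0\ell(Q_0)/\gamma$. By (R2) and a covering argument, it suffices to prove $\int_{\Omega_0}w_m\lesssim\sigma(Q_0)$.

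Let $\mathcal C_F$ consist of the cubes $Q\subset Q_0$ with $f(Q)\le F$ such that either $Q=Q_0$ or the parent of $Q$ has $f\ge2^{-n-2}F$. For $z\in\Omega_0$ let $Q_F\ni\hat z$ be the cube with $\ell(Q_F)/2<\rho(z)\le\ell(Q_F)$, so that $z\in U_{Q_F}$. The cube $Q_{F/2}$ is $Q_F$ or its parent. The conditions $Q_F\subset Q_0$ and $f(Q_F)\le F$ hold for $F=1$. If $u(z)>0$, there is a smallest $F$ for which they hold, and then $Q_F\in\mathcal C_F$. It is therefore enough to prove
\begin{equation}\label{goal}
\sum_{Q\in\mathcal C_F}b_Q\lesssim\Lambda^{2(m-1)}\log^2(2/F)\,\sigma(Q_0),
\end{equation}
since the right side is summable over $F$ when $m>1$. We may discard all cubes below some fixed generation.

Given a maximal cube $R\in\mathcal C_F$, build a tree $\cT$ with top $R$ by adding the children of $Q\in\cT$ whenever $F/A\le f(Q)\le AF$. Then restart at the maximal cubes of $\mathcal C_F$ not yet used. By the Vitali lemma, disjoint subcubes of a cube $Q$ on which $f\ge s$ have total measure $\lesssim s^{-1}f(Q)\sigma(Q)$. So the leaves of $\cT$ with $f>AF$ have total measure $\lesssim\sigma(R)/A$. Below a leaf $P$ with $f(P)<F/A$, the parents of the new tops cover a set of measure $\lesssim\sigma(P)/A$. For large $A$, the new tops thus have total measure at most $\sigma(R)/2$. Hence all the tops together have total measure $\lesssim\sigma(Q_0)$.

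Fix one such $\cT$, with top $R$. By \eqref{l1}, $\sum_{\cT}a_Q\lesssim F\sigma(R)$. Let $k(Q)$ be the integer part of
\[
\frac1{\eta F}\sum_{P\in\cT,\ P\supset Q}\frac{a_P}{\sigma(P)}.
\]
Call $Q\in\cT$ a jump cube if $Q=R$ or if $k(Q)$ exceeds the value at its parent. The measures of the jump cubes sum to $\lesssim\sigma(R)/\eta$. We estimate them by \eqref{l3}.

The other cubes form trees whose tops are children of jump cubes. Along any chain in such a tree, the numbers $a_Q/\sigma(Q)$ sum to at most $\eta F$. So Proposition \ref{key} applies to each of these trees and to all their subtrees. Removing $\cS'$ from a tree $\cS$ leaves subtrees whose tops miss the selected stopping cubes. Iterating and summing a geometric series gives \eqref{keyest} with $\cS$ in place of $\cS'$. Altogether,
\[
\sum_{Q\in\cT}b_Q\lesssim\lambda^{m-m_0}\log^2(2/F)\,F\sigma(R)=\Lambda^{2(m-1)}\log^2(2/F)\,\sigma(R).
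\]
This proves \eqref{goal}, and hence \eqref{main}, given Proposition \ref{key}.

\subsection{Sharpness}
We adapt the interior example of \cite{DPZZ,FPS}. Let $h$ be the even solution of $(|h'|^{p-2}h')'=-h$ with $h(0)=1$. It satisfies $\frac{p-1}p|h'|^p+\frac12h^2=\frac12$, so it has first zeros $\pm l$. Let $\Sigma=\{|x_n|=l\}$. Let $u=0$ for $|x_n|>l$, and for $|x_n|<l$ let
\[
u=(T+(p-2)t)^{-1/(p-2)}h(x_n)\quad(p>2),\qquad u=e^{-T-t}h(x_n)\quad(p=2).
\]
For large $T$ the hypotheses hold with $z_0=(le_n,0)$ and $r_0=3l$. Near $x_n=0$ we have $g\approx|x_n|^{1/(p-1)}$ and $u\approx|u_t|\approx g^{p-2}|\nabla^2u|\approx1$. Both terms in \eqref{main} are thus comparable to $|x_n|^{(q-2p+4)/(p-1)}$, which is not integrable if $q\le p-3$.

\section{Approximation by affine functions}\label{S5}

For $z_1=(X_1,t_1)$ let $C^\Lambda(z_1,r)=B(X_1,r)\times\{|t-t_1|<\Lambda^{2-p}r^2\}$. To \emph{rescale at} $(z_1,r)$ means to replace $u$ by
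\[
(\Lambda r)^{-1}u(X_1+rX,\ t_1+\Lambda^{2-p}r^2t),
\]
and $\Sigma$ by its image. This preserves \eqref{eq}. It divides $\mu$ by $\Lambda r^{n+1}$ and $\int w_m$ by $\Lambda^{m+1}r^{n+1}$. After rescaling we only have $g\lesssim1/\Lambda$. We keep the same letters, and no constant in this section or the next depends on $\Lambda$.

Let $K=100n$ and $B\ge1$. We say that the rescaled solution satisfies $H(B,\eps)$ if
\[
\mu(C_{4K})\le B,\qquad\int_{C_{4K}\cap\{\eps<u<1/\eps\}}w_{m_0}\le\eps\Lambda^{m_0}.
\]
The first condition and \eqref{flux} imply that, for $S\subset C_{3K}\cap\{1/k<u<k\}$,
\begin{equation}\label{cons}
\int_{C_{3K}}\frac{g^p}{(1+u)^{p+1}}\lesssim B,\qquad\int_S|\nabla V|\le C(B,k)|S|^{1/4}\Bigl(\int_Sw_{m_0}\Bigr)^{1/2}.
\end{equation}
For the second bound use $|\nabla V|^2\lesssim w_{m_0}g^{p-m_0}/u$, H\"older's inequality and $m_0\ge p/2$.

In the intrinsic time scale, a piece of $\Sigma$ may exist only very briefly. The next lemma shows that this cannot happen where $u$ is otherwise large.

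\begin{lemma}\label{flash}
Given $B$ and $\varrho,s\in(0,1]$, there is $c>0$ such that the following holds. Assume $H(B,c)$. Let $z_1\in\Sigma$ with $C(z_1,2\varrho)\subset C_{3K}$. Let $|t|<9K^2$ be a time at which $\int_{B(X_1,2\varrho)}g^p(1+u)^{-p-1}dX\le B$. Then
\[
|\{X\in B(X_1,2\varrho):u(X,t)<s\}|\ge c .
\]
\end{lemma}

\begin{proof}
Constants may depend on $B,\varrho,s$. In the original variables, regularity gives $\sigma(B(X,h)\times J)\lesssim h^{n-1}|J|$ for intervals with $|J|\ge h^2$. So the spatial projection of a surface ball of radius $h$ has Hausdorff content $\mathcal H^{n-1}_\infty\gtrsim h^{n-1}$. Since $\Lambda\le1$, the projection $E$ of $\Sigma\cap C(z_1,\varrho)$ in the rescaled variables has $\mathcal H^{n-1}_\infty(E)\gtrsim1$.

Suppose the conclusion fails. By H\"older's inequality, $(s-u(\cdot,t))_+$ is small in $W^{1,1}(B(X_1,2\varrho))$. The boxing inequality \cite{G} gives $\mathcal H_\infty^{n-1}(\{|v|>1\})\lesssim\|\nabla v\|_{L^1}$ for compactly supported Lipschitz $v$. Hence $E\cap\{u(\cdot,t)\ge3s/4\}$ has content $\gtrsim1$ when $c$ is small. Its $c'\Lambda$-neighbourhood $E'$ then has $|E'|\gtrsim\Lambda$. For small $c'$ and each $X\in E'$, we have $u(X,t)\ge2s/3$, while $u(X,t')\le s/3$ at some time with $|t'|<9K^2$. By \eqref{cons},
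\[
|E'|\lesssim\int_{C_{3K}\cap\{X\in E',\ s/3<u<2s/3\}}|u_t|\lesssim|E'|^{1/4}(c\Lambda^{m_0})^{1/2}.
\]
Thus $\Lambda^{3/2}\lesssim c\Lambda^{m_0}$. As $m_0\ge3/2$, this is false for small $c$.
\end{proof}

We say that $N(B,\eps)$ holds if there are a time $|t_0|<K^2$ and a set $E\subset B_4$ with $|E|\ge1/B$ such that, at time $t_0$,
\[
\int_{B_{2K}}\frac{g^p\,dX}{(1+u)^{p+1}}\le B,\qquad\int_{B_{2K}\cap\{\eps<u<1/\eps\}}|\nabla V|\,dX\le\eps,\qquad u,g\in[1/B,B]\text{ on }E .
\]
We only use times at which $V(\cdot,t_0)\in W^{1,2}_{\rm loc}$ off $\Sigma$. Almost every time has this property.

\begin{lemma}\label{flat}
Given $B$ and $\tau>0$, there is $\eps>0$ such that $H(B,\eps)$ and $N(B,\eps)$ imply the following. There is an affine function $L(X)$ with $1/B\le|\nabla L|\le B$ and $\sup_EL\ge1/B$ such that
\[
|u-L|+|\nabla u-\nabla L|<\tau\quad\text{in }C_K\cap\{L\ge\tau\}.
\]
Moreover, $C(z,1)$ meets $\Sigma$ for every $z\in C_K\cap\{L=0\}$.
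\end{lemma}

\begin{proof}
Take counterexamples $u_j,\Sigma_j,t_j,E_j$ with $\eps_j\to0$, and let $v_j=u_j(\cdot,t_j)$. We pass to subsequences freely. The functions $(1+v_j)^{-1/p}$ are bounded in $W^{1,p}(B_{2K})$. So $v_j\to v\in[0,\infty]$ a.e., and truncations converge weakly in $W^{1,p}$. For $\zeta\in C_0^\infty(0,\infty)$, the fields $\zeta(v_j)\mathbf A(\nabla v_j)$ are bounded in $W^{1,1}$. Hence $\nabla v_j\to\nabla v$ a.e.\ on $\{0<v<\infty\}$. For $G\in C_0^\infty(\R^n\setminus\{0\})$, the second condition in $N(B,\eps_j)$ gives in the limit
\begin{equation}\label{chain}
\nabla\bigl(\zeta(v)G(\nabla v)\bigr)=\zeta'(v)G(\nabla v)\nabla v .
\end{equation}
Each component on the right has the same form as $\zeta(v)G(\nabla v)$, so all such functions are smooth.

The set $\limsup E_j$ has positive measure. Choose in it a typical point $X^*$, which we may assume lies in every $E_j$. Choose $G\ge0$ positive on $\{1/B\le|\xi|\le B\}$, and $\zeta\ge0$ positive exactly on $(1/k,k)$, where $k>B$. Let $\omega=\zeta(v)G(\nabla v)$, and let $O$ be the component of $\{\omega>0\}$ containing $X^*$. On $O$ the functions $v=(v\omega)/\omega$ and $\nabla v=(\omega\nabla v)/\omega$ are smooth. By \eqref{chain} and the quotient rule, $\nabla^2v=0$ there. So $v=L$ on $O$ with $L$ affine, and $\omega=\zeta(L)G(\nabla L)$. By continuity of $\omega$, the set $O$ is relatively closed in the convex set $B_{2K}\cap\{1/k<L<k\}$, and so equals it. Letting $k\to\infty$, we get $v=L$ on $B_{2K}\cap\{L>0\}$.

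By Lemma \ref{flash}, each compact subset of $C_{2K}\cap\{L>0\}$ misses $\Sigma_j$ for large $j$. By \eqref{cons}, $\int_{C_{3K}\cap\{1/k<u_j<k\}}|\partial_tu_j|\to0$ for every $k$. So $u_j(\cdot,t)\to L$ in measure on $B_{2K}\cap\{L>0\}$, uniformly in $t$. Then (R3) shows that the $u_j$ are locally uniformly bounded in $C_{2K}\cap\{L>0\}$. By (R1), $u_j\to L$ and $\nabla u_j\to\nabla L$ locally uniformly there.

Finally, suppose that $C(z_j,1)$ misses $\Sigma_j$ and $L(z_j)=0$. Apply (R3), with a small fixed radius $r$, at the point $z_j+(r\nabla L/(2|\nabla L|),0)$. It gives a uniform positive lower bound for $u_j$ on a ball which crosses $\{L=0\}$. This contradicts $u_j\to L$. So $L$ satisfies all the conclusions for large $j$.
\end{proof}

\begin{lemma}\label{start}
Given $B$, there is $B'\ge B$ such that for every small $\eps$ there is $\eps'>0$ with the following property. Let $z\in\Sigma$, and assume that in the original variables
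\begin{gather*}
B^{-1}Fr^{n+1}\le\mu(C(z,r))\le\mu(C(z,4Kr))\le BFr^{n+1},\\
\int_{C(z,4Kr)\cap\{u>\eps'Fr\}}|\nabla V|\le\eps'Fr^{n+1}.
\end{gather*}
If $u$ rescaled at $(z,r)$ satisfies $H(B,\eps)$, then it satisfies $N(B',\eps)$.
\end{lemma}

\begin{proof}
Constants may depend on $B$. In this proof we rescale $X$ and $u$ as above, but we scale time by $r^2$ only. Then $\Lambda^{2-p}u_t=\dv V$, and the last term of \eqref{riesz} acquires the factor $\Lambda^{2-p}$. Split $Z(u)$ at the level $u=\eps'\Lambda^{p-2}$ and integrate the upper part by parts in $t$. This shows that the term is $O(\eps')$.

Now take in turn $\zeta=0$, $\zeta=1-(1+u)^{1-p}$ and $\zeta=\min\{u/k,1\}$ in \eqref{riesz}. For small $\eps'$ we find
\begin{gather}
\int_{C_2}g^{p-1}\gtrsim1,\qquad\int_{C_{3K}}|\nabla\log(1+u)|^p\lesssim1,\label{s1}\\
\frac1k\int_{C_i\cap\{u<k\}}g^p\lesssim1+\int_{C_{i+1}\cap\{u<k\}}g^{p-1},\qquad i=2,3,\quad k>0.\label{s2}
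\end{gather}
Choose a time $|t|<1$ with $\int_{B_2}|\nabla\log(1+u)|^pdX\lesssim1$. Since $0\in\Sigma$, Lemma \ref{flash} gives $|B_2\cap\{u<1\}|\gtrsim1$ at that time. By Poincar\'e's inequality, $|B_2\cap\{u>k/4\}|\lesssim1/\log k$ for large $k$. As $\int_{C_2\cap\{u>1\}}|u_t|\lesssim\eps'$, it follows that
\[
|B_2\cap\{u(\cdot,t)>k/2\}|\le\omega:=C(1/\log k+\eps')\qquad\text{for all }|t|<4 .
\]
Apply the Sobolev-Poincar\'e inequality to $(1-\zeta_0(2u/k))V$ on each slice. With \eqref{s2}, this gives
\[
\int_{C_2\cap\{u\ge k\}}g^{p-1}\lesssim\omega^{1/n}\Bigl(1+\int_{C_3\cap\{u<k\}}g^{p-1}\Bigr).
\]
Comparing with \eqref{s1}, we can fix $k$ so that $\int_{C_3\cap\{u<k\}}g^{p-1}\gtrsim1$. By \eqref{s1} and \eqref{s2}, the sets $\{g>B'\}$, $\{g<1/B'\}$ and $\{u<1/B'\}$ contribute little to this integral when $B'$ is large. Hence $u,g\in[1/B',B']$ on a subset of $C_3$ of measure $\gtrsim1$. After increasing $B'$ and decreasing $\eps'$, Chebyshev's inequality provides the time $t_0$.
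\end{proof}

\section{Comparison with regularized distances}\label{S6}

We continue in rescaled variables. Divide $\R^{n-1}\times\R$ into parabolic dyadic cubes $I$, starting from $I_0=[-\frac12,\frac12]^n$. A cube $I$ has center $(x_I,t_I)$, side $h_I$ and measure $|I|=h_I^{n+1}$. A \emph{sheet} is a finite tree $\cI$ with top $I_0$, in which each cube has all or none of its children, together with the following data for $I\in\cI$:
\begin{itemize}
\item a point $z_I\in C_K$ which projects to $(x_I,t_I)$;
\item an affine function $\pi_I(x)$ with $|\nabla\pi_I|\le1/5$, whose graph passes within $O(h_I)$ of $z_I$;
\item a number $\epsilon_I\ge0$.
\end{itemize}
We require that $\sum_{\cI}\epsilon_I^2|I|\lesssim1$, and that
\begin{equation}\label{planes}
|(\pi_I-\pi_{I'})(x_I)|+h_I|\nabla\pi_I-\nabla\pi_{I'}|\lesssim(\epsilon_I+\epsilon_{I'})h_I
\end{equation}
for touching cubes of equal or consecutive generations. Let $\partial\cI$ consist of the leaves of $\cI$ and of the cubes that touch a cube of the same size outside $\cI$. As in \eqref{bdry}, $\sum_{\partial\cI}|I|\lesssim1$.

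For $\theta>0$ put $N=\max\{1,\theta^{2-p}\}$, $\|z\|_\theta=\max\{|X|,|t/N|^{1/2}\}$ and
\[
d_\theta(z)=\min_{I\in\cI}\max\{h_I,\|z-z_I\|_\theta\}.
\]
Note that $0<d_\theta\le d_{2\theta}\lesssim d_\theta$, and that $d_\theta\le d_1\lesssim1$ on $C_{4K}$.

\begin{lemma}\label{dist}
On $C_{4K}$ there are a smooth function $D=D_\theta\approx d_\theta$ and a function $0\le e=e_\theta\lesssim1$ such that $||\nabla D|-1|\lesssim e$ and
\[
\theta^{p-1}\int_{C_{4K}}\frac{e^2}D\lesssim\Gamma_\theta:=1+\theta^{p-1}.
\]
Moreover, both $\dv\mathbf A(\nabla D)$ and $ND_t$ have the form $\dv O(e)+O(e^2/D)$.
\end{lemma}

\begin{proof}
\emph{Counting Whitney balls.} Cover $C_{4K}$ by $\|\cdot\|_\theta$-balls $W$ with centers $z_W$ and radii $d_W/10$, where $d_W=d_\theta(z_W)$ and the balls $\frac15W$ are disjoint. An ancestor $I(W)$ of a minimizing cube has $h_{I(W)}\approx d_W$, and $\|z_W-z_{I(W)}\|_\theta\lesssim d_W$. Here we use that $\|z_I-z_{I'}\|\lesssim h_I$ for a child $I'$ of $I$, which we include in the definition of a sheet.

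Let $J_W$ be the projection to $\R^{n-1}\times\R$ of a fixed large dilate of $W$. Let $\cI_W$ consist of the cubes of $\cI$ which meet $J_W$ and satisfy $cd_W/2\le h_I\le C\sqrt N\,d_W$. For small $c$ and large $C$, it contains $I(W')$ whenever $2W'$ meets $2W$. Choose $I^*(W)\in\cI_W$ maximizing $\epsilon_Ih_I$, and put
\[
\mathcal L=\log(2N),\qquad\beta_W=\mathcal L\,\epsilon_{I^*}h_{I^*}/d_W .
\]
The largest ancestors in $\cI_W$ of any two of its members touch or coincide. Applying \eqref{planes} along a chain of $O(\mathcal L)$ cubes, we get
\begin{equation}\label{close}
|\pi_I-\pi_{I'}|\lesssim\beta_Wd_W\quad\text{on }J_W,\qquad I,I'\in\cI_W .
\end{equation}
Fix $I\in\cI$, and consider the balls with $I^*(W)=I$ and $d_W\approx d$. There are $O(\mathcal L)$ relevant dyadic values of $d$. For each of them put $\beta=\mathcal L\epsilon_Ih_I/d$. The centers of these balls lie in a region
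\[
|x-x_I|\lesssim h_I,\qquad|x_n-\pi_I(x)|\lesssim(1+\beta)d,\qquad|t-t_I|\lesssim Nd^2 .
\]
So there are $\lesssim(h_I/d)^{n-1}(1+\beta)$ of them. Since $\min\{1,\beta\}^2(1+\beta)\le2\beta^2$,
\begin{equation}\label{count}
\sum_W\min\{1,\beta_W\}^2d_W^{n+1}\lesssim\mathcal L^3\sum_{\cI}\epsilon_I^2|I|\lesssim\mathcal L^3 .
\end{equation}

Let $I'(W)$ be the dyadic cube with side in $(cd_W/2,cd_W]$ containing the projection of $z_W$. Call $W$ good if $I'(W)\in\cI$ and $\beta_W\le c'$, where $c'\ll c$. Put $e_W=\beta_W$ for good $W$, and $e_W=1$ otherwise. If $\beta_W\le c'$ but $I'(W)\notin\cI$, then $\cI_W$ contains a cube $I\in\partial\cI$ with $h_I\approx d_W$. By \eqref{close}, $\|z_W-z_I\|_\theta\lesssim d_W$, so each $I$ arises for boundedly many $W$. Together with \eqref{count}, this gives $\sum e_W^2d_W^{n+1}\lesssim\mathcal L^3$. Hence $e=\sum e_W1_{2W}$ satisfies $\int e^2/d_\theta\lesssim N\mathcal L^3$, and $\theta^{p-1}N\mathcal L^3\lesssim\Gamma_\theta$.

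\emph{Construction of $D$.} For good $W$ let $D_W(X)$ be the distance from $X$ to the graph of $\pi_{I(W)}$. Since $\|z_W-z_{I'(W)}\|_\theta\ge d_W$, \eqref{close} shows that $D_W$ is affine and comparable to $d_W$ on $2W$. For the other balls let $D_W=d_W$. Glue these functions with a partition of unity adapted to the balls $2W$, and call the result $D^0$. By \eqref{close},
\begin{equation}\label{Dest}
D^0\approx d_\theta,\quad||\nabla D^0|-1|\lesssim e,\quad|\nabla^k(N\partial_t)^lD^0|\lesssim e\,d_\theta^{1-k-2l}\quad(k+2l\ge2).
\end{equation}
Let $D=\frac12D^0(1+|\nabla D^0|^2)$. It also satisfies \eqref{Dest}, and
\[
D_t-\dv(D^0D^0_t\nabla D^0)=\tfrac12D_t^0(1-|\nabla D^0|^2)-D^0D^0_t\Delta D^0=O\bigl(e^2/(ND)\bigr).
\]
With $\mathbf n=\nabla D$, we have $\mathbf A(\mathbf n)=\mathbf n+O(e)$ and
\[
\dv\Bigl(D\,\Delta D\,\mathbf n-D\,\nabla^2D\,\mathbf n+\tfrac12(|\mathbf n|^2-1)\mathbf n\Bigr)=\Delta D+O(e^2/D).
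\]
These two identities give the last assertion.
\end{proof}

\begin{lemma}\label{comp}
Let a sheet be given, and assume $\mu(C_{8K})\lesssim1$. Let $\chi$ be a cutoff supported in $C_{2K}$, and let $\kappa,\theta_0\in(0,1]$. Assume that $u\ge\theta_0d_1$ on $\supp\chi\cap\{g\ge\kappa/2\}$. Then
\[
\Bigl|\int\phi(g/\kappa)u_t\chi^2\Bigr|\lesssim1+\int(g+\kappa)^{p-1}|\nabla\chi|+\Bigl(\kappa^{-m}\log(2/\theta_0)\int\chi^2w_m\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $\theta>0$ put $v=v_\theta=u/D$, so that $D\nabla v=\nabla u-v\nabla D$. Let
\[
k_\theta=(g+\theta)^{p-2}\bigl(|D\nabla v|^2+\theta^2e^2\bigr),\qquad\mathcal M=\bigl(V-\mathbf A(v\nabla D)\bigr)\cdot D\nabla v .
\]
Recall that $\mathcal M\approx(g+v|\nabla D|)^{p-2}|D\nabla v|^2$, and note that $e\gtrsim1$ where $|\nabla D|<1/2$. Hence, where $v\approx\theta$,
\begin{equation}\label{kth}
(g+\theta)^{p-2}|g-v|^2+\mathcal M\lesssim k_\theta\lesssim\mathcal M+\theta^pe^2 .
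\end{equation}
We first prove an averaged Kato inequality: for any fixed $C$,
\begin{equation}\label{kato}
\int_{C_{2K}\cap\{\theta/C\le v_\theta\le C\theta\}}\frac{k_\theta}u\lesssim\Gamma_\theta .
\end{equation}

Let $\Phi$ be smooth and non-decreasing, equal to $-1$ on $[0,\theta/(2C)]$ and to $0$ on $[2C\theta,\infty)$. We take $\Phi'\lesssim1/\theta$ everywhere and $\Phi'\approx1/\theta$ on $[\theta/C,C\theta]$. Write $\mathcal K(\varphi)=\int\Phi'(v)k_\theta\varphi/D$. Suppose that $|Y|\lesssim\theta^{p-1}$, $|Y'|\lesssim\theta^{p-1}\Phi'$, and that $0\le\varphi\le1$ is supported in $C_{3K}$. By Lemma \ref{dist}, integration by parts in $X$, and Cauchy-Schwarz,
\begin{equation}\label{err}
\Bigl|\int\varphi\,\mathbf A(\nabla D)\cdot\nabla Y(v)\Bigr|+\Bigl|\int\varphi Y(v)ND_t\Bigr|\lesssim\Gamma_\theta+\bigl(\Gamma_\theta\mathcal K(\varphi)\bigr)^{1/2}+\theta^{p-1}\int|\nabla\varphi| .
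\end{equation}
Take $\varphi$ smooth and equal to $1$ on $C_{2K}$. Let $H(v)=\int_0^v\Phi$ and $\Psi(v)=\int_0^vs^{p-1}\Phi'(s)\,ds$. Then
\begin{equation}\label{split}
V\cdot\nabla\Phi(v)=\frac{\Phi'\mathcal M}D+\mathbf A(\nabla D)\cdot\nabla\Psi(v),\qquad\Phi u_t=\partial_t(DH)+(v\Phi-H)D_t .
\end{equation}
The function $(\Phi(v)+1)\varphi$ has compact support in $\Omega$. Testing \eqref{eq} with it and using the definition of $\mu$, we get
\[
\int\frac{\Phi'\mathcal M}D\varphi=\mu(\varphi)+\int\bigl(DH\varphi_t-\Phi V\cdot\nabla\varphi\bigr)-\int\varphi\bigl(\mathbf A(\nabla D)\cdot\nabla\Psi(v)+(v\Phi-H)D_t\bigr).
\]
Here $|DH|\lesssim\theta$, and $\Phi(v)\ne0$ only where $u\lesssim\theta$. By \eqref{flux} and $g^{p-1}\le g^p/\theta+\theta^{p-1}$, the first two terms on the right are $O(\Gamma_\theta)$. To the last term we apply \eqref{err} with $Y=\Psi$ and with $Y=(v\Phi-H)/N$. This is allowed since $\theta/N\le\theta^{p-1}$. With \eqref{kth} we obtain $\mathcal K(\varphi)\lesssim\Gamma_\theta+(\Gamma_\theta\mathcal K(\varphi))^{1/2}$, which proves \eqref{kato}.

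Next take $\theta=\kappa$, so that $\Gamma_\theta\le2$, and test \eqref{eq} with $\phi(v_\kappa/\kappa)\chi^2$. Use the first identity in \eqref{split} with $\phi(\cdot/\kappa)$ in place of $\Phi$, followed by \eqref{kth}, \eqref{kato} and \eqref{err}. The result is
\begin{equation}\label{mainterm}
\Bigl|\int\phi(v_\kappa/\kappa)u_t\chi^2\Bigr|\lesssim1+\int(g+\kappa)^{p-1}|\nabla\chi| .
\end{equation}
It remains to treat $\Xi=\phi(g/\kappa)-\phi(v_\kappa/\kappa)$. Since $u_t^2\lesssim w_mg^{p-m}/u$ and $m\le p$,
\begin{equation}\label{CS}
\Bigl|\int\Xi u_t\chi^2\Bigr|^2\lesssim\kappa^{-m}\int\chi^2w_m\int_{\supp\chi}\frac{\Xi^2(g+\kappa)^p}u .
\end{equation}
Consider a point of $\supp\chi$ with $\Xi\ne0$. Since $d_\theta\le d_{2\theta}\lesssim d_\theta$, there is $\theta=2^i\kappa$, $i\in\mathbb Z$, with $v_\theta\approx\theta$ at this point. If $|i|$ is bounded by a large constant, or if $\phi(v_\kappa/\kappa)\ne0$, then $v_\kappa\approx\kappa$. In that case $\Xi^2(g+\kappa)^p\lesssim k_\kappa$ by \eqref{kth}. Otherwise $g\approx\kappa$ and $|g-v_\theta|\gtrsim\max\{\kappa,\theta\}$. Then
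\[
\Xi^2(g+\kappa)^p\lesssim\min\{1,\kappa/\theta\}^pk_\theta,\qquad\theta\approx u/d_\theta\ge\theta_0 .
\]
By \eqref{kato}, the last integral in \eqref{CS} is therefore
\[
\lesssim1+\sum_{\theta=2^i\kappa\gtrsim\theta_0}\min\{1,\kappa/\theta\}^p(1+\theta^{p-1})\lesssim\log(2/\theta_0).
\]
Together with \eqref{mainterm}, this proves the lemma.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{S7}

The constants are chosen in the order $B,B',B'',\tau,\eps,\eps',c_0,c_1,\eps_*$. Each depends only on the data and on the earlier ones. Let $r=c_1F\ell(R)$. For $y\in R$ let $P_y$ be the stopping cube containing $y$.

Let $c_2>0$ be small, depending on $n,M$. The cubes of $\cS$ with side at least $c_2r$ lie in $O(\log(2/F))$ generations. By \eqref{l3}, their contribution is bounded by the right side of \eqref{keyest}. If the stopping cubes of side at least $c_2r$ cover half of $R$, we select them and are done. We assume from now on that they do not.

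\subsection{Starting points}
Let $\cU=\bigcup_{Q\in\cS}U_Q\cap\{u>c_0F\ell(Q)/2\}$, and let $\cU'$ be the same union restricted to $\ell(Q)\ge r$. By the definition of $U_Q$, if $y\in R$ and $\ell>\ell(P_y)$, then
\begin{equation}\label{in1}
C(y,\ell)\cap\{c_0F\ell\le u\le c_0F\ell(R)\}\subset\cU .
\end{equation}
If also $\ell\ge r$, this set lies in $\cU'$. For $h\le r$ put $\ell_h=\eps\Lambda h/(2c_0F)$. For small $c_0$ we have $C^\Lambda(y,10Kh)\subset C(y,\ell_h)$. So for small $c_1$,
\begin{equation}\label{in2}
C^\Lambda(y,10Kh)\cap\{\eps\Lambda h/2<u<\Lambda h/\eps\}\subset\cU\qquad\text{if }\ell(P_y)<\ell_h .
\end{equation}

By \eqref{fluxQ}, $\int_{\cU'}(g^p+F^2)/u\lesssim\log(2/F)F\sigma(R)$. Also $g^{p-m_0}\le F^{-(p+1)/p}(g^p+F^2)$ and $\eta=\eps_*F^{(p+1)/(p-1)}$. Thus Cauchy-Schwarz gives
\[
\int_{\cU'}|\nabla V|\lesssim\bigl(\eta F^{-(p+1)/p}\log(2/F)\bigr)^{1/2}F\sigma(R)\lesssim\eps_*^{1/2}F\sigma(R),
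\]
with constants independent of $\eps_*$. Define the measure
\[
\fm=\mu|_{\hat R}+\bigl(\eta^{-1}w_{m_0}1_{\cU}+\eps_*^{-1/4}|\nabla V|1_{\cU'}\bigr)\,dX\,dt .
\]
For small $\eps_*$ its mass is at most $CF\sigma(R)$, where $C$ depends only on the data.

Regularity gives $\sigma(C^\Lambda(z,16Kr))\lesssim\Lambda^{2-p}r^{n+1}$. We now use Fubini's theorem, Chebyshev's inequality and the thin boundary of $R$. For large $B$ and small $c_1$, a subset of $R$ of measure at least $\sigma(R)/4$ consists of points $y$ such that
\begin{gather*}
\ell(P_y)<c_2r,\qquad\Sigma\cap C^\Lambda(y,8Kr)\subset R,\\
\fm(C(y,4Kr))\le BFr^{n+1},\qquad\fm(C^\Lambda(y,8Kr))\le B\Lambda r^{n+1}.
\end{gather*}
Choose a maximal family $y_1,\dots,y_J$ of such points for which the cylinders $C^\Lambda(y_j,8Kr)$ are disjoint. Then
\begin{equation}\label{many}
J\Lambda r^{n+1}\gtrsim F\sigma(R).
\end{equation}
The lower bound on $f$, applied to a cube containing $y_j$ of side about $c_2r$, gives $\mu(C(y_j,r))\ge Fr^{n+1}/B$. By \eqref{in1} with $\ell=4Kr$, and by \eqref{in2}, all hypotheses of Lemma \ref{start} hold at $(y_j,r)$. Here we use $\eta=\eps_*\Lambda^{2m_0}$: after rescaling, and dividing $\fm$ by $\Lambda r^{n+1}$,
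\begin{equation}\label{small}
w_{m_0}1_{\cU}\,dX\,dt\le\eps_*\Lambda^{m_0}\,d\fm .
\end{equation}

\subsection{Construction of the sheets}
Fix $j$ and rescale at $(y_j,r)$. Lemmas \ref{start} and \ref{flat} give an affine function $L$. We have $L(0)<\tau$ because $u(0)=0$, and $L$ is positive somewhere in $B_4$. After a rotation, $L=a(x_n-x_n^0)$ with $1/B'\le a\le B'$ and $|x_n^0|\le4$.

We build a tree $\cI$ with top $I_0$. Each $I\in\cI$ carries a point $z_I$ above its center, an affine function $L_I$ with $|L_I(z_I)|\lesssim\tau h_I$ and $|\nabla L_I-ae_n|\le a/10$, and a point $y_I\in\Sigma\cap C(z_I,2h_I)$. They satisfy
\begin{equation}\label{ind}
h_I^{-1}|u-L_I|+|\nabla u-\nabla L_I|<\tau\quad\text{in }C(z_I,Kh_I/2)\cap\{L_I\ge\tau h_I\}.
\end{equation}
Start with $L_{I_0}=L$ and $z_{I_0}=(x_n^0e_n,0)$. Declare $I$ a leaf if one of the following holds:
\begin{enumerate}
\item $\ell(P_{y_I})\ge\ell_{h_Ir}$, in the original variables;
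\item $\fm(C(z_I,4Kh_I))>B''h_I^{n+1}$;
\item $|\nabla L_I-ae_n|>a/20$.
\end{enumerate}
Otherwise add each child $I'$ to $\cI$, and take $z_{I'}$ on $\{L_I=0\}$. Rescale at $z_{I'}$ by the further factor $h_{I'}$. Since (1) and (2) fail, \eqref{in2} and \eqref{small} give condition $H$, with first constant depending only on $B',B''$. By \eqref{ind} and \eqref{cons}, condition $N$ holds too when $\eps_*$ is small, with $E$ a fixed ball in $\{L_I>a\}$. Lemma \ref{flat} supplies $L_{I'}$ and $y_{I'}$. Both approximations are valid at some point of $E$. So $|\nabla L_{I'}-\nabla L_I|\le2\tau$ and $|L_{I'}(z_{I'})|\lesssim\tau h_{I'}$, and the induction continues. In particular $\|z_I-z_{I'}\|\lesssim h_I$. The tree is finite because of (1), and all points $z_I,y_I$ lie in $C_K$.

Put $G_I=C(z_I,Kh_I/2)\cap\{L_I>ah_I/20\}$ and $\epsilon_I^2=|I|^{-1}\int_{G_I}w_{m_0}$. The sets $G_I$ lie in $\cU$ and have bounded overlap. By \eqref{small}, and the failure of (2) for the parent of $I$,
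\begin{equation}\label{eI}
\sup_{\cI}\epsilon_I^2+\sum_{\cI}\epsilon_I^2|I|\lesssim\eps_* .
\end{equation}
Let $\psi(x,t,s)$ be the largest $x_n\le x_n^0+3$ with $u(x,x_n,t)=as$. Apply \eqref{ind} to $I$ and its ancestors. It shows that $u$ is increasing along the corresponding vertical segments, and that $\psi$ is smooth on $3I\times[h_I/8,2h_I]$, with graph well inside $G_I$. In $G_I$ the equation is uniformly parabolic, and the components of $\nabla u$ solve a linear equation with smooth coefficients and no zeroth order term. Interior estimates give, on $3I\times[h_I/8,2h_I]$,
\begin{equation}\label{dpsi}
|\nabla_{x,s}^k\partial_t^l\psi|\lesssim\epsilon_Ih_I^{1-k-2l},\qquad2\le k+2l\le5 .
\end{equation}
Let $\pi_I$ be the affine function whose value at $x_I$ is $\psi-s\psi_s$ and whose gradient is $\nabla_x\psi$, both evaluated at $(x_I,t_I,h_I)$. By \eqref{dpsi}, $|\psi-s\psi_s-\pi_I|\lesssim\epsilon_Ih_I$ on $3I\times[h_I/8,2h_I]$. This implies \eqref{planes}, so $\cI$ is a sheet.

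We claim that
\begin{equation}\label{half}
\sum\{|I|:I\text{ is a leaf satisfying (1)}\}\ge1/2 .
\end{equation}
The leaves partition $I_0$. By the Vitali lemma, those satisfying (2) have total measure $\lesssim B/B''$. This is at most $1/4$ for large $B''$.

To treat (3), write $V=(V',V_n)$. In the coordinates $(x,t,s)$, equation \eqref{eq} reads
\[
\partial_s(g^p/u_{x_n})=-\dv_x(\psi_sV')-a\psi_t .
\]
So $\mathbf v=(\nabla_x\psi,g^p/u_{x_n})$ satisfies $\mathbf v_s=\dv_x\mathbf G+\mathbf c\,\psi_t$, where $\mathbf c$ is constant and $\mathbf G$ is a smooth function of $\nabla u$. The map $\nabla u\mapsto\mathbf v$ is a diffeomorphism on $\{\xi_n>0\}$. Let $\mathbf v_0$ be the image of $ae_n$, and put $\mathbf w=\mathbf v-\mathbf v_0-s\mathbf v_s+\frac12s^2\mathbf v_{ss}$. Then
\[
2\mathbf w_s=s^2\mathbf v_{sss}=\dv_x(s^2\mathbf G_{ss})+\partial_t(s^2\psi_{ss}\mathbf c).
\]
Multiply by $\mathbf w$ and use \eqref{dpsi}. On $I\times[h_I/2,h_I]$ we get
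\[
\partial_s|\mathbf w|^2=\dv_xO(\epsilon_I)+\partial_tO(\epsilon_Is)+O(\epsilon_I^2/s).
\]
Integrate over the union of these boxes. Interior faces cancel, and the remaining lateral faces belong to cubes of $\partial\cI$. By \eqref{eI},
\[
\sum_{\text{leaves }I}\int_I|\mathbf w(x,t,h_I/2)|^2\,dx\,dt\lesssim\tau^2+\eps_*^{1/2}.
\]
On a leaf satisfying (3) we have $|\mathbf w|\gtrsim1$. So these leaves have total measure at most $1/4$ when $\tau$ and $\eps_*$ are small. This proves \eqref{half}.

\subsection{The selected cubes}
Return to the original variables. Select the stopping cubes $P_{y_I}$, where $I$ runs over the leaves satisfying (1) in all $J$ sheets.

Fix a selected cube $P$. Replace each such leaf $I$ with $P_{y_I}=P$ by its largest ancestor $I'$ with $\ell_{h_{I'}r}\le\ell(P)$. These ancestors all have the same side $h$. The images under $\psi$ of the distinct boxes $I'\times(h/2,h)$ are disjoint, also for different sheets. They lie within distance $\ell(P)$ of $P$. Each has volume comparable to $\Lambda^{2-p}(hr)^{n+2}$, and on it $g\approx\Lambda$ and $u\approx\Lambda hr\lesssim F\ell(P)$. Since $f(P)\lesssim F$, \eqref{fluxQ} gives
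\[
\Lambda r^{n+1}\sum_{I:\,P_{y_I}=P}|I|\lesssim F\sigma(P).
\]
Summing over $P$ and using \eqref{many} and \eqref{half}, we obtain
\begin{equation}\label{ample}
F\sigma(R)\lesssim J\Lambda r^{n+1}\lesssim F\sum_{P\text{ selected}}\sigma(P)\le F\sigma(R).
\end{equation}
Thus the selected cubes have total measure $\gtrsim\sigma(R)$.

\subsection{Conclusion}
Let $\cS_j$ consist of the cubes of $\cS$ with side less than $c_2r$ that contain a cube selected by the $j$-th sheet. It remains to estimate the sums over these families. Let $\chi_j=\max_{\cS_j}\chi_Q$. This cutoff is supported in $C^\Lambda(y_j,2Kr)$. The family $\cS_j$ is a union of trees with disjoint tops in that cylinder, so $F\sigma_{\cS_j}\lesssim\Lambda r^{n+1}$.

If $Q\in\cS_j$ contains $P_{y_I}$, then $h_Ir\le\ell_{h_Ir}\le\ell(Q)$, and $z_I$ lies within $\ell(Q)$ of $Q$. Hence $rd_1\lesssim\ell(Q)$ on $U_Q^*$, where $d_1$ is computed in the rescaled variables. Let $\kappa\le\lambda$. By \eqref{low}, Lemma \ref{comp} applies after rescaling, with $\kappa/\Lambda\le1$ in place of $\kappa$ and with $\theta_0\approx\kappa^{k_0}$. Scaling back and using \eqref{l1}, we get
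\[
\kappa^m\Bigl|\int\phi(g/\kappa)u_t\chi_j^2\Bigr|\lesssim\kappa^m\Lambda r^{n+1}+\Bigl(\kappa^m\log(2/\kappa)\,\Lambda r^{n+1}\int\chi_j^2w_m\Bigr)^{1/2}.
\]
Insert this in \eqref{l2}, sum over $\kappa$, and absorb. This gives
\[
\sum_{Q\in\cS_j}b_Q\lesssim\int\chi_j^2w_m\lesssim\lambda^{m-m_0}\int\chi_j^2w_{m_0}+\lambda^m\log(2/F)\,\Lambda r^{n+1}.
\]
The $\chi_j$ have disjoint supports, so $\sum_j\int\chi_j^2w_{m_0}\le\sum_{\cS}a_Q\le\lambda^{m_0}F\sigma(R)$. Summing over $j$ and using \eqref{ample} gives \eqref{keyest}. This proves Proposition \ref{key}, and with it Theorem \ref{T1}. \qed

\end{document}
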